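\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\title{\bf Prevalent and Exceptional Behavior of Reaction-Diffusion Semiflows on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a bounded domain, every bounded solution of $u_t=\Delta u+f(u)$ approaches the set of equilibria. On $\R^N$ with $N\le2$, Gallay and Slijep\v cevi\'c showed that the omega limit set of a bounded solution still contains at least one equilibrium. We prove that this is false in every dimension $N\ge4$, already for the cubic Nagumo nonlinearity. The equation has an invariant set, compact for locally uniform convergence, that contains no equilibrium and no periodic orbit and has positive topological entropy. We also show that such behavior is exceptional. For unbalanced bistable $f$ and every $N$, all bounded uniformly continuous initial data outside one Lipschitz hypersurface give solutions that converge to a stable constant.
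\end{abstract}

\paragraph{Keywords:} prevalence, quasiconvergence, reaction-diffusion, unbounded domains, sharp threshold, topological entropy.

\section{Introduction}

Two principles govern the long-time behavior of the equation
\begin{equation}\label{rd}
u_t=\Delta u+f(u)
\end{equation}
on a bounded domain. Energy decreases, so every bounded solution approaches the set of equilibria. Order is preserved, so the typical solution converges to a stable equilibrium. This paper asks how much of either principle survives on the whole space $\R^N$.

We fix some notation now and give the details in Section~\ref{defs}. Let $X$ be the space of bounded uniformly continuous functions on $\R^N$, let $\Phi$ be the semiflow of (\ref{rd}), and let $E$ be its set of equilibria. Omega limit sets are taken with respect to locally uniform convergence. Put
\[
\begin{array}{l}
B=\{\varphi\in X \mid \mbox{the orbit of $\varphi$ is global and bounded}\},\\
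A=\{\varphi\in B \mid \omega(\varphi)\cap E\ne\emptyset\},\\
Q=\{\varphi\in B \mid \omega(\varphi)\subseteq E\},\\
C=\{\varphi\in B \mid \omega(\varphi)\mbox{ is a single equilibrium}\},
\end{array}
\]
so that $C\subseteq Q\subseteq A\subseteq B$.

For strongly order preserving semiflows with precompact orbits, Hirsch \cite{H} proved that $Q$ is generic, and Smith and Thieme \cite{ST} gave conditions under which $C$ is generic. Enciso, Hirsch and Smith \cite{EHS} established the corresponding statements for prevalence. They deduced that prevalent solutions of cooperative irreducible systems on bounded convex domains, with Neumann conditions, converge to constants. See \cite{WYZ} for maps. None of this applies on $\R^N$, where $\Phi$ is not strongly order preserving and bounded orbits need not be precompact in norm.

The energy is also infinite on $\R^N$, and $Q$ can be smaller than $B$ even for $N=1$ \cite{ER,P16}. What remains of the first principle is a theorem of Gallay and Slijep\v cevi\'c \cite{GS1,GS2}: $A=B$ when $N\le2$. They gave counterexamples in higher dimensions for equations that depend explicitly on $x$. For (\ref{rd}) itself, the question whether $A=B$ when $N\ge3$ was left open (see Pol\'a\v cik's survey \cite{P17}), and we know of no later answer.

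Our main result, Theorem~\ref{main}, answers it for every $N\ge4$. \emph{For $f(u)=u(1-u)(u-a)$ with $0<a<1/2$, there is a bounded solution whose omega limit set contains no equilibrium.} In fact there is a compact invariant set without equilibria on which the dynamics has positive topological entropy. The same holds for any $f$ with a unique and nondegenerate ground state in $\R^3$.

The solutions are streams of rings in $\R^4$, and the cross-section of each ring is the three-dimensional ground state. A ring of radius $\rho$ shrinks with speed $1/\rho$. The rings come from infinity, and one of them collapses at a fixed distance from the origin in each unit of time. This requires about $\rho$ rings per unit of radius, which is too many for nested spheres or for concentric circles in $\R^3$. In $\R^4$ the rings can be placed on different fibers of the Hopf fibration, where they stay far apart.

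To correct this picture to an exact solution we use a Lyapunov--Schmidt reduction, in the tradition of \cite{FW}. Related constructions are the shrinking spherical interfaces of del Pino and Gkikas \cite{dPG} and the infinite pulse configurations of Zelik and Mielke \cite{ZM}. Ruf and Srikanth \cite{RS} used the Hopf fibration to find stationary solutions that concentrate on a circle.

The second principle fares better. Theorem~\ref{prev} shows that for unbalanced bistable $f$, and in every dimension, $C$ contains the complement of a Lipschitz hypersurface. Thus $C$ is prevalent in $X$, and the main conclusion of \cite{EHS} holds for these equations without compactness. The sharp threshold theorems that we know of \cite{Z,DM,P11,P16,MZ} concern localized initial data, whereas here nothing is assumed at infinity. The proof adapts the sliding method of \cite{BHM,BH}.

We do not decide whether $A=B$ for $N=3$, nor whether Theorem~\ref{prev} has an analogue for nonlinearities with more than two stable zeros.

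\section{Definitions and Basic Results}\label{defs}

Throughout, $f\in C^2(\R)$. The space $X$ carries the supremum norm and the pointwise order, and $\Phi_t\varphi=u(\cdot,t)$, where $u$ solves (\ref{rd}) with $u(\cdot,0)=\varphi$. For $\varphi\in B$, the set $\omega(\varphi)$ consists of the locally uniform limits of $\Phi_{t_n}\varphi$ with $t_n\to\infty$. By parabolic estimates it is nonempty and compact in the topology of locally uniform convergence, which we call the \emph{local topology}. A set $\Lambda\subseteq X$ is \emph{invariant} if $\Phi_t\Lambda=\Lambda$ for all $t\ge0$. On bounded invariant sets, $\Phi$ is continuous in the local topology.

An \emph{entire solution} is a bounded classical solution on $\R^N\times\R$. Uniformly bounded solutions whose time intervals exhaust $\R$ have a subsequence converging locally uniformly to an entire solution. Two ordered entire solutions that agree at one point coincide: the strong maximum principle gives this at earlier times, and uniqueness gives it at later times.

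A Borel set $S\subseteq X$ is \emph{shy} if some compactly supported Borel probability measure vanishes on all translates of $S$. A set is \emph{prevalent} if its complement lies in a shy set \cite{Ch,HSY}. As in \cite[Lemma 1]{EHS}, a Borel set that meets each line parallel to a fixed nonzero vector in a countable set is shy.

We use two hypotheses on $f$.

\begin{description}
\item[(H1)] $f$ has exactly three zeros $0<a<1$, with $f'(0)<0$, $f'(a)>0$ and $f'(1)<0$, and $\int_0^1f>0$.
\item[(H2)] $f(0)=0$ and $f'(0)<0$. The equation $\Delta G+f(G)=0$ on $\R^3$ has exactly one positive radial solution $G$ tending to $0$ at infinity. The kernel of $\LL=\Delta+f'(G)$ in $L^2(\R^3)$ is spanned by $\partial_1G,\partial_2G,\partial_3G$.
\end{description}

Under (H1), comparison with $\dot u=f(u)$ shows that $B=X$ and that
\begin{equation}\label{range}
0\le\liminf_{t\to\infty}\,\inf_x u\le\limsup_{t\to\infty}\,\sup_x u\le1
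\end{equation}
for every solution. The following two results are known.

\begin{Theorem}[Spreading \cite{AW}]\label{spread}
Assume {\rm(H1)}. There are $\theta\in(a,1)$, $\eta>0$ and $R_0>0$ such that $\Phi_t\varphi\to1$ locally uniformly whenever $\varphi\ge-\eta$ on $\R^N$ and $\varphi\ge\theta$ on some ball of radius $R_0$.
\end{Theorem}

In \cite{AW} the data are nonnegative. The form above follows by applying that result to a bistable function $\tilde f\le f$ on $[-\eta,1]$ with zeros $-\eta,a,1$ and positive integral.

\begin{Theorem}[Ground States \cite{K,LR}]\label{ground}
{\rm(H2)} holds for $f(u)=u^3-u$, and for $f(u)=u(1-u)(u-a)$ with $0<a<1/2$.
\end{Theorem}

The second case is the double-power nonlinearity $-u^3+u^2-\lambda u$ of \cite{LR} after rescaling, with $\lambda=a/(1+a)^2<2/9$.

Under (H2), $G$ is strictly decreasing in $|y|$ \cite{GNN}, and it decays exponentially with its derivatives up to second order. The essential spectrum of $\LL$ is $(-\infty,f'(0)]$. The positive spectral subspace of $\LL$ is therefore spanned by finitely many orthonormal, exponentially decaying eigenfunctions $\psi_1,\dots,\psi_m$. These are radial, because $G'<0$ makes $\LL$ nonpositive on each nonconstant spherical harmonic. Let
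\[
\Pi V=\kappa\,\nabla G\cdot\int_{\R^3}V\,\nabla G\,dy,\qquad \kappa=\|\partial_1G\|_{L^2}^{-2},
\]
be the orthogonal projection onto $\ker\LL$. The self-adjoint operator $\LL-\Pi$ is invertible and has the same positive spectral subspace as $\LL$. We fix $\mu\in(0,|f'(0)|)$ so that its spectrum misses $(-\mu,\mu)$.

\section{$C$ is Prevalent in $X$ for Bistable $f$}

In this section (H1) holds and $N\ge1$ is arbitrary. Let
\[
\begin{array}{l}
C_0=\{\varphi\in X\mid \Phi_t\varphi\to0\mbox{ uniformly}\},\\
C_1=\{\varphi\in X\mid \Phi_t\varphi\to1\mbox{ locally uniformly}\}.
\end{array}
\]
The set $C_0$ is open, since $\varphi\in C_0$ exactly when $\sup\Phi_t\varphi<a$ for some $t$. The set $C_1$ is open by Theorem~\ref{spread} and (\ref{range}).

Fix $\varphi\in X$ and $\delta>0$, and let $u$ and $\tilde u$ be the solutions with data $\varphi$ and $\varphi+\delta$. We write $z=(x,t)$. The difference $\tilde u-u$ solves a linear equation with a bounded coefficient, so $\tilde u-u\ge\delta e^{-Lt}$ for some $L$. Moreover $\tilde u$ is Lipschitz on $\R^N\times[\frac12,\frac32]$. Hence there is $r>0$ such that
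\begin{equation}\label{shift}
\tilde u(z+\xi)\ge u(z)\qquad\mbox{for all }\xi\in\R^{N+1}\mbox{ with }|\xi|\le r.
\end{equation}
This holds first for $t=1$, and then for all $t\ge1$ by comparison.

Let $\HH$ be the set of locally uniform limits $(U,\tilde U)$ of the pairs $(u,\tilde u)(z_n+\cdot)$, where $z_n=(x_n,t_n)$ and $t_n\to\infty$. The set $\HH$ is compact and is preserved by space-time translations. Its elements are pairs of entire solutions with $0\le U\le\tilde U\le1$, and they inherit (\ref{shift}).

\begin{Lemma}\label{gap}
If $(U,\tilde U)\in\HH$ and $U\equiv a$, then $\inf\tilde U>a$.
\end{Lemma}

\begin{proof}
Fix $0<\epsilon<\min\{a,1-a\}$, and let $m_n>0$ be the infimum of $\tilde u-u$ over the set $\{1\le t\le n,\ |u-a|\le\epsilon\}$. It suffices to show that the nonincreasing sequence $m_n$ does not tend to $0$.

Suppose that it does. Choose $z_n$ in the above set with $(\tilde u-u)(z_n)\le(1+1/n)m_n$. Then $t_n\to\infty$. Along a subsequence, the translates by $z_n$ converge to a pair $(U,\tilde U)$ with $U(0)=\tilde U(0)$, so $U\equiv\tilde U$. By (\ref{shift}), $U$ is constant. Since $|U(0)-a|\le\epsilon$, the constant is $a$.

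Take a ball $D$ about the origin whose first Dirichlet eigenvalue is at most $f'(a)/4$. For large $n$, on the cylinder $z_n+D\times[-1,0]$, the function $\tilde u-u$ is at least $m_n$. It also solves there a linear equation whose zeroth order coefficient is at least $3f'(a)/4$. Comparison with a multiple of the first eigenfunction gives $(\tilde u-u)(z_n)\ge e^{f'(a)/2}m_n$, contrary to the choice of $z_n$.
\end{proof}

\begin{Lemma}\label{dich}
If $\varphi+\delta\notin C_1$, then $\varphi\in C_0$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{spread} and (\ref{range}), no pair in $\HH$ has $\tilde U\equiv1$. Let $r_*\ge r$ be the supremum of the radii $r'$ such that
\[
\tilde U(\cdot+\xi)\ge U\qquad\mbox{for all }(U,\tilde U)\in\HH\mbox{ and }|\xi|\le r'.
\]
We claim that $r_*=\infty$. Suppose not. Choose $\sigma>0$ such that $f'\le-\sigma$ on $[0,\sigma]$, and let $\HH_\sigma$ be the compact set of pairs in $\HH$ with $U(0)\ge\sigma$.

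Assume first that $\tilde U(\xi)>U(0)$ for all pairs in $\HH_\sigma$ and all $|\xi|\le r_*$. By compactness the same holds for $|\xi|\le r'$, for some $r'>r_*$. For such $\xi$ and any pair in $\HH$, the function $V=U-\tilde U(\cdot+\xi)$ can then be positive only where $U<\sigma$. So $V_+$ is a bounded subsolution of $V_t=\Delta V-\sigma V$ on $\R^N\times\R$, and it vanishes. This contradicts the definition of $r_*$.

Hence $\tilde U(\xi_0)=U(0)$ for some pair in $\HH_\sigma$ and some $|\xi_0|\le r_*$. Then $\tilde U(\cdot+\xi_0)\equiv U$, and therefore
\[
U(\cdot+\xi-\xi_0)\ge U\qquad\mbox{for all }|\xi|\le r_*.
\]
If $\xi_0=0$, then $U$ is constant. Otherwise the derivative of $U$ is nonnegative in every direction $\xi'$ with $\xi'\cdot\xi_0<0$, so $U$ is a monotone function of $\xi_0\cdot z$. In both cases, suitable translates of $(U,\tilde U)$ converge to a constant pair $(c,c)\in\HH$ with $c=\sup U\ge\sigma$. The number $c$ is a zero of $f$. But $c=1$ was excluded above, and $c=a$ is excluded by Lemma~\ref{gap}. This proves the claim.

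Thus $\tilde U\ge\sup U$ for every pair in $\HH$. Suppose that some pair has $U\not\equiv0$. Comparison with the ODE gives $\sup U\ge a$. If $\sup U>a$, then $\inf\tilde U>a$. If $\sup U=a$, then a limit of translates of the pair has first component identically $a$, and Lemma~\ref{gap} applies to it. In either case $\HH$ contains a pair with $\inf\tilde U>a$. Comparison with the ODE then gives $\tilde U\equiv1$, which is impossible. So $U\equiv0$ for all pairs in $\HH$, and this means that $\varphi\in C_0$.
\end{proof}

\begin{Theorem}\label{prev}
Assume {\rm(H1)}, and let $N\ge1$. There is a function $s_*:X\to\R$, Lipschitz with constant $1$, such that
\[
\varphi+s\in C_0\iff s<s_*(\varphi),\qquad \varphi+s\in C_1\iff s>s_*(\varphi).
\]
In particular, $C_0\cup C_1$ is open, dense and prevalent in $X$. Its complement is the Lipschitz hypersurface $\Sigma=\{s_*=0\}$.
\end{Theorem}

\begin{proof}
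Let $s_*(\varphi)=\sup\{s\mid\varphi+s\in C_0\}$. This is finite by comparison with the ODE. By monotonicity, $\varphi+s\in C_0$ for $s<s_*(\varphi)$. By Lemma~\ref{dich}, $\varphi+s\in C_1$ for $s>s_*(\varphi)$. As $C_0$ and $C_1$ are open and disjoint, $\varphi+s_*(\varphi)$ belongs to neither.

The function $s_*$ is nonincreasing and satisfies $s_*(\varphi+s)=s_*(\varphi)-s$, which gives the Lipschitz bound. The closed set $\Sigma$ meets each line parallel to the constant function $1$ exactly once, so it is nowhere dense and shy.
\end{proof}

\section{Shrinking Rings are Shadowed by Solutions}\label{rings}

In this section (H2) holds and $N=4$. The construction has one large parameter $R$. The letters $K$, $c$ and $\nu$ denote positive constants that depend only on $f$ and on choices fixed once and for all. They are independent of $R$, and of the set $J$ and the times $t_0,t_1$ introduced below.

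The first lemma describes how the cross-section of a ring collapses.

\begin{Lemma}\label{hetero}
There is a positive radial entire solution $q\le G$ of {\rm(\ref{rd})} on $\R^3$ such that $q(\cdot,t)\to G$ in $L^\infty\cap H^1$ as $t\to-\infty$, and
\begin{equation}\label{qdecay}
q+|\nabla q|+|D^2q|+|q_t|\le Ke^{-\nu(|y|+t_+)}.
\end{equation}
\end{Lemma}

\begin{proof}
The function $G(|y|+1/n)=\min_{|y'|\le1/n}G(y+y')$ is a radial supersolution. The solution starting from it decreases to a nonnegative radial equilibrium strictly below $G$, which is $0$ by uniqueness. Shift time so that this solution equals $G(0)/2$ at $(y,t)=(0,0)$. The shifts tend to infinity with $n$, by continuous dependence on the data.

A subsequential limit $q$ is therefore entire, radial and nonincreasing in $t$, with $0<q\le G$ and $q(0,0)=G(0)/2$. Its limits as $t\to-\infty$ and $t\to\infty$ are equilibria, so they are $G$ and $0$. The convergence is uniform because $q\le G$. Since $f'(0)<0$, the convergence to $0$ is exponential. Combining this with $q\le G$ and local Schauder estimates gives (\ref{qdecay}). Convergence in $H^1$ follows by dominated convergence.
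\end{proof}

After a shift in time, we may assume that the operator
\begin{equation}\label{pert}
S(t)V=\big(f'(q)-f'(G)\big)V-\kappa\,(\nabla q-\nabla G)\cdot\int_{\R^3}V\,\nabla G\,dy
\end{equation}
has norm at most $\mu/2$ on $L^2(\R^3)$ for all $t\le0$.

Identify $\R^4$ with $\mathbb{C}^2$. We write $(x,\zeta)$ for the Hermitian product and $x\cdot\zeta$ for its real part. A function is \emph{symmetric} if it is unchanged by the maps $x\mapsto e^{i\theta}x$. Let
\[
d(x,\zeta)=\min_\theta|e^{-i\theta}x-\zeta|=\big(|x|^2+|\zeta|^2-2|(x,\zeta)|\big)^{1/2}
\]
be the distance between the circles through $x$ and $\zeta$. If $d(x,\zeta)<|\zeta|$, the minimizing angle is unique, and we put $y(x,\zeta)=e^{-i\theta}x-\zeta$. This vector has length $d(x,\zeta)$, and it lies in the three-dimensional space $N_\zeta$ orthogonal to $i\zeta$. Radial functions on $\R^3$, and their gradients, will be evaluated on $N_\zeta$.

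If $F$ is radial and $y=y(x,\zeta)$, then
\begin{equation}\label{calc}
\nabla_\zeta\big[F(y)\big]=-\nabla F(y),\qquad
\Delta_x\big[F(y)\big]=\Delta F(y)+\frac{\zeta\cdot\nabla F(y)}{|\zeta|^2+\zeta\cdot y}.
\end{equation}
The first formula follows by differentiating the minimum that defines $d^2$. For the second, take $\zeta=(|\zeta|,0)$ and use polar coordinates in the first complex variable.

Next we choose the directions of the rings. Since $\sum n^{-6/5}<\infty$, the Borel--Cantelli lemma provides $(\alpha,\beta)\in\R^2$ with $\mathrm{dist}(n(\alpha,\beta),\Z^2)\ge c|n|^{-3/5}$ for all integers $n\ne0$. Using fractional parts, set
\[
w_k=\{k\alpha\}+i\{k\beta\},\qquad e_k=\frac{(1,w_k)}{\sqrt{1+|w_k|^2}},\qquad k\in\Z.
\]
The function $x_2/x_1$ is symmetric, and it is Lipschitz on the set $\{|x|=1,\ |x_1|^2\ge1/3\}$. Therefore
\begin{equation}\label{dioph}
d(e_j,e_k)\ge c|w_j-w_k|\ge c|j-k|^{-3/5}\qquad(j\ne k).
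\end{equation}
The nominal radius of ring $k$ is
\[
\rho_k(t)=\big(R^2+2(k-t)\big)^{1/2},\qquad t\le k+R.
\]
Thus $\rho_k'=-1/\rho_k$, $\rho_k(k)=R$ and $\rho_k\ge R-2$. Ring $k$ is omitted from all formulas when $t>k+R$.

\begin{Lemma}\label{sep}
If $j<k$, $t\le j+R$ and $R$ is large, then $d(\rho_je_j,\rho_ke_k)\ge c\rho_k^{1/4}$.
\end{Lemma}

\begin{proof}
We have $d(\rho_je_j,\rho_ke_k)^2=(\rho_k-\rho_j)^2+\rho_j\rho_k\,d(e_j,e_k)^2$, so we may assume that $\rho_k-\rho_j\le\rho_k^{1/4}$. Then $\rho_j\ge\rho_k/2$ and $k-j=(\rho_k^2-\rho_j^2)/2\le\rho_k^{5/4}$. By (\ref{dioph}), the distance is at least $c\rho_k\cdot\rho_k^{-3/4}$.
\end{proof}

We first work with finitely many rings. Let $J\subset\Z$ be finite and nonempty, and let $t_0\le\min J-R$ and $t_1\ge\max J+R$. A \emph{control} is a family $p=(p_k)_{k\in J}$ of continuous maps $p_k:[t_0,k]\to\R^4$, extended by zero for $t>k$. For a control $p$ and a function $v$ on $\R^4\times[t_0,t_1]$, put
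\[
\|p\|=\sup_{k,t}\rho_k^2|p_k|,\qquad \|v\|=\sup_{x,t}\frac{|v(x,t)|}{\gamma(x)},\qquad \gamma(x)=(R+|x|)^{-2}.
\]
We call $p$ \emph{admissible} if $\|p\|\le R^{1/10}$.

A control determines the paths of the rings as follows. Let $p_k^\parallel$ be the component of $p_k$ along $\R e_k$, and let $p_k^\perp=p_k-p_k^\parallel$. Define
\begin{equation}\label{paths}
\xi_k^\parallel(t)=-\frac1{\rho_k(t)}\int_t^{k+R}\rho_k\,p_k^\parallel\,ds,\qquad
\xi_k^\perp(t)=\rho_k(t)\int_{t_0}^t\frac{p_k^\perp}{\rho_k}\,ds,
\end{equation}
and set $\xi_k=\xi_k^\parallel+\xi_k^\perp$ and $\zeta_k=\rho_ke_k+\xi_k$. In this way the radius of a ring is prescribed when it collapses, and its direction is prescribed at the initial time.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. With $y_k=y(x,\zeta_k(t))$, the approximate solution is
\begin{equation}\label{ansatz}
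\begin{gathered}
W(x,t)=\sum_{k\in J}W_k(y_k,t),\\
W_k(y,t)=\chi\big(|y|\rho_k^{-1/5}\big)\,\chi\Big(\frac{t-k}{R}\Big)\,q(y,t-k).
\end{gathered}
\end{equation}
The $k$th term is understood to vanish outside the \emph{tube} $\{d(x,\zeta_k(t))\le\rho_k(t)^{1/5}\}$. On this tube, $\gamma$ is comparable to $\rho_k^{-2}$.

\begin{Lemma}\label{resid}
Let $R$ be large and $p$ admissible. Then $|\xi_k|\le2\|p\|$ and $|\zeta_k'|\le2/\rho_k$. At each time, distinct tubes are at distance at least $cR^{1/4}$ from one another. Moreover
\begin{equation}\label{residual}
W_t-\Delta W-f(W)=-\sum_k\nabla W_k(y_k,t)\cdot p_k+\E,\qquad\|\E\|\le K,
\end{equation}
where $\E$ is symmetric and continuous, and depends continuously on $p$.
\end{Lemma}

\begin{proof}
The substitution $ds=-\rho_k\,d\rho_k$ in (\ref{paths}) shows that $|\xi_k^\parallel|$ and $|\xi_k^\perp|$ are at most $\|p\|$. The statement about the tubes then follows from Lemma~\ref{sep}. Differentiating (\ref{paths}) and dropping the index $k$, we find
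\begin{equation}\label{speed}
\zeta'=-\frac{e}{\rho}+\frac{\xi^\parallel-\xi^\perp}{\rho^2}+p .
\end{equation}
This gives the bound on $\zeta'$. The first two terms on the right are the first order Taylor expansion of $-\zeta/|\zeta|^2$ about $\rho e$. Hence
\[
\Big|\zeta'+\frac{\zeta}{|\zeta|^2}-p\Big|\le K|\xi|^2\rho^{-3}\le K\rho^{-2}.
\]
Outside the tubes $\E=0$. In the $k$th tube, (\ref{calc}) gives
\begin{align*}
\E={}&\big(\partial_tW_k-\Delta W_k-f(W_k)\big)-\nabla W_k\cdot\Big(\zeta'+\frac{\zeta}{|\zeta|^2}-p\Big)\\
&+\zeta\cdot\nabla W_k\,\Big(\frac1{|\zeta|^2}-\frac1{|\zeta|^2+\zeta\cdot y}\Big).
\end{align*}
The first term vanishes unless $|y|\ge\rho^{1/5}/2$ or $t-k\ge R/2$, so it is at most $K\rho^{-2}$ by (\ref{qdecay}). The second has just been estimated. The third is at most $K|y||\nabla W_k|\rho^{-2}\le K\rho^{-2}$. The continuity statements follow from this formula and (\ref{speed}).
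\end{proof}

We correct $W$ by a function $v$, and we let $v$ determine the control. For a function $F$ on $N_{\zeta_k(t)}$, write
\[
\langle v,F\rangle_k(t)=\int_{y\in N_{\zeta_k(t)},\ |y|\le\rho_k(t)^{1/5}}v(\zeta_k(t)+y,t)\,F(y)\,dy.
\]
Define $P_k[v]=-\kappa\langle v,\nabla G\rangle_k$ for $t\le k$, and $P_k[v]=0$ for $t>k$. Then $\|P[v]\|\le K\|v\|$. Consider the linear problem
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&v_t-\Delta v-f'(W)v-\sum_k\nabla W_k(y_k,t)\cdot P_k[v]=h,\\
&v(x,t_0)=\sum_{k,j}c_{kj}\,\chi\big(|y_k|\rho_k^{-1/5}\big)\,\psi_j(y_k),\\
&\langle v,\psi_j\rangle_k(k)=0\qquad(k\in J,\ 1\le j\le m)
\end{aligned}
\right.
\end{equation}
on $\R^4\times[t_0,t_1]$. The unknowns are the numbers $c_{kj}$ and a continuous symmetric function $v$ with $\|v\|<\infty$, and the equation is understood in the mild sense. The term containing $P_k$ damps the translation modes of ring $k$. The coefficients $c_{kj}$ compensate for its unstable modes. The following lemma is proved in Section~\ref{app}.

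\begin{Lemma}\label{linear}
Let $R$ be large and $p$ admissible. For every continuous symmetric $h$ with $\|h\|<\infty$, problem {\rm(\ref{lin})} has a unique solution, and $\|v\|\le K\|h\|$.
\end{Lemma}

\begin{Theorem}\label{shadow}
Assume {\rm(H2)}. For every large $R$ and every nonempty set $J\subseteq\Z$, equation {\rm(\ref{rd})} has a nonnegative entire solution $u_J$ on $\R^4$ with the following property. There are continuous paths $\zeta_k:(-\infty,k+R]\to\R^4$, $k\in J$, such that
\[
|\zeta_k-\rho_ke_k|\le K,\qquad |u_J-W|\le K(R+|x|)^{-2}\quad\mbox{on }\R^4\times\R,
\]
where $W$ is given by {\rm(\ref{ansatz})}.
\end{Theorem}

\begin{proof}
Let $J$ first be finite, with $t_0$ and $t_1$ as above. Let $\mathcal{K}$ be the set of pairs $(v,p)$ in which $p$ is admissible and $v$ is continuous and symmetric with $\|v\|\le R^{1/10}$. This is a closed convex subset of a Fr\'echet space, for locally uniform convergence of $v$ and uniform convergence of $p$.

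Given $(v,p)\in\mathcal{K}$, form $W$ and $\E$ from $p$, and put
\[
h=f(W+v)-f(W)-f'(W)v-\E.
\]
Since $v^2\le R^{1/5}\gamma^2\le\gamma$, Lemma~\ref{resid} gives $\|h\|\le K$. Let $\hat v$ be the solution of (\ref{lin}), and let $\hat p=P[\hat v]$. By Lemma~\ref{linear},
\begin{equation}\label{bound}
\|\hat v\|+\|\hat p\|\le K.
\end{equation}
So for large $R$, the map $(v,p)\mapsto(\hat v,\hat p)$ sends $\mathcal{K}$ into itself.

By parabolic estimates, the functions $\hat v$ are locally H\"older continuous up to $t=t_0$, uniformly over $\mathcal{K}$. The paths are uniformly Lipschitz, so the controls $\hat p$ are equicontinuous as well. Thus the map has precompact image. It is also continuous: if $(v_n,p_n)\to(v,p)$, then every limit point of $\hat v_n$ solves the problem (\ref{lin}) that belongs to $(v,p)$, and this problem has only one solution.

The Schauder--Tychonoff theorem now gives a fixed point. There $p=P[v]$, and adding (\ref{residual}) to the equation in (\ref{lin}) shows that $u=W+v$ solves (\ref{rd}). By (\ref{bound}) and Lemma~\ref{resid}, $\|v\|\le K$ and $|\xi_k|\le K$.

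For general $J$, apply this to $J\cap[-n,n]$ with $t_0=-n-R$ and $t_1=n+R$. The solutions are uniformly bounded, and the paths are uniformly Lipschitz. Only finitely many tubes can meet a given compact subset of $\R^4\times\R$. A diagonal subsequence therefore yields an entire solution $u_J$ and paths that satisfy the stated estimates. Finally, $u_J\ge-KR^{-2}$ at all times, and $f(s)\ge\mu|s|$ for small $s<0$. Comparison with the ODE, started at a time tending to $-\infty$, gives $u_J\ge0$.
\end{proof}

\section{$A$ is Not All of $B$ for $N\ge4$}

We first observe that recurrent motions of (\ref{rd}) cannot be periodic, in any dimension.

\begin{Lemma}\label{periodic}
An entire solution of {\rm(\ref{rd})} that is periodic in time is an equilibrium.
\end{Lemma}

\begin{proof}
Let $T$ be the period, let $\bar u(x)$ be the time average of $u$, and put $w=u-\bar u$. For $0<\epsilon\le1$, let $g=\exp(-\epsilon\sqrt{1+|x|^2})$, so that $|\nabla g|\le\epsilon g$. Write $[F]=\int_0^T\!\int_{\R^N}Fg\,dx\,dt$.

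Multiply (\ref{rd}) by $gu_t$ and integrate. Since $u_t$ has time average zero,
\[
[u_t^2]=-\int_0^T\!\!\int u_t\,\nabla u\cdot\nabla g=-\int_0^T\!\!\int u_t\,\nabla w\cdot\nabla g .
\]
Hence $[u_t^2]\le\epsilon^2[|\nabla w|^2]$. Now multiply (\ref{rd}) by $gw$. Since $w$ has time average zero,
\[
[|\nabla w|^2]\le\epsilon\,[|w||\nabla w|]+\big[w\,(f(u)-f(\bar u))\big].
\]
If $L$ is a Lipschitz constant for $f$ on the range of $u$, this and the Poincar\'e inequality in time give
\[
[|\nabla w|^2]\le(1+2L)[w^2]\le(1+2L)T^2[u_t^2].
\]
For small $\epsilon$, the two estimates force $u_t\equiv0$.
\end{proof}

\begin{Theorem}\label{main}
Let $N\ge4$, and assume {\rm(H2)}. There is a nonempty bounded invariant set $\Lambda\subset X$ of nonnegative functions, compact in the local topology, such that
\begin{itemize}
\item[\rm(a)] $\Lambda$ contains no equilibrium and no periodic orbit;
\item[\rm(b)] the restriction of $\Phi_1$ to $\Lambda$ has positive topological entropy for the local topology.
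\end{itemize}
In particular, every $\varphi\in\Lambda$ has a bounded orbit and satisfies $\omega(\varphi)\cap E=\emptyset$.
\end{Theorem}

\begin{proof}
It suffices to treat $N=4$, since solutions on $\R^4$ can be extended to be constant in the remaining variables. Let $b=q(0,0)>0$, and fix $T>0$ with $q(\cdot,T)\le b/4$. Take $R$ so large that Theorem~\ref{shadow} holds with $KR^{-2}\le b/8$. Let $\Lambda$ be the closure, in the local topology, of
\[
\{u_J(\cdot,t)\mid t\in\R,\ 2\Z\subseteq J\subseteq\Z\}.
\]
The solutions $u_J$ are entire and uniformly bounded, so $\Lambda$ is compact and invariant.

Let $k\in J$, and let $x_k=\zeta_k(k)$ be the point given by Theorem~\ref{shadow} for this $J$. Then $|x_k-Re_k|\le K$. For large $R$, Lemma~\ref{sep} shows that during the interval $[k,k+T]$ the point $x_k$ lies in no tube with index different from $k$. This is true for the tubes of $u_{J'}$ as well, whatever the set $J'$. Consequently
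\begin{equation}\label{test}
u_J(x_k,k)\ge\tfrac78b,\qquad u_J(x_k,k+T)\le\tfrac38b,\qquad u_{J'}(x_k,k)\le\tfrac18b\ \mbox{ if }k\notin J'.
\end{equation}

Every closed time interval of length $2$ contains an even integer. So the first two inequalities show that each $\varphi=u_J(\cdot,t)$ with $2\Z\subseteq J$ satisfies
\[
\max_{0\le s\le2}\ \max_{|x|\le2R}\ |\Phi_{s+T}\varphi(x)-\Phi_s\varphi(x)|\ge b/2.
\]
This inequality passes to limits, so it holds for all $\varphi\in\Lambda$. Thus $\Lambda$ contains no equilibrium, and (a) follows from Lemma~\ref{periodic}.

For (b), consider the $2^n$ sets $J$ that consist of the even integers and some of the odd integers in $[0,2n]$. By the first and third inequalities in (\ref{test}), any two of the corresponding solutions differ by at least $3b/4$ somewhere in $\{|x|\le2R\}$, at some integer time in $[0,2n]$. The entropy is therefore at least $\frac12\log2$.

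The last assertion holds because $\omega(\varphi)\subseteq\Lambda$ for $\varphi\in\Lambda$.
\end{proof}

The Nagumo nonlinearity satisfies both hypotheses, so Theorems~\ref{prev} and~\ref{main} apply together.

\begin{Corollary}
Let $N\ge4$ and $f(u)=u(1-u)(u-a)$ with $0<a<1/2$. The initial data whose solutions converge to $0$ or to $1$ form a prevalent subset of $X$. There is nevertheless a uniformly recurrent, nonperiodic entire solution $u$, with $0<u<1$, whose omega limit set contains no equilibrium. For every $\delta>0$, the solution with data $u(\cdot,0)+\delta$ converges to $1$, and the solution with data $u(\cdot,0)-\delta$ converges to $0$.
\end{Corollary}

\begin{proof}
Take an entire solution in a minimal subset of $\Lambda$. It is uniformly recurrent in the local topology by Birkhoff's theorem, and it satisfies $0<u<1$ by the maximum principle. Since $\Lambda$ does not meet $C_0\cup C_1$, we have $u(\cdot,0)\in\Sigma$, and Theorem~\ref{prev} applies.
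\end{proof}

\section{Appendix: The Linear Problem}\label{app}

It remains to prove Lemma~\ref{linear}. We argue by contradiction as $R\to\infty$, and we begin with the problems on $\R^3$ that appear in the limit.

\begin{Lemma}\label{limit}
Let $V$ be a bounded continuous mild solution on $\R^3\times I$ of one of the following problems. Then $V\equiv0$.
\begin{itemize}
\item[\rm(i)] $I=\R$ and $V_t=(\LL-\Pi)V$.
\item[\rm(ii)] $I=[0,\infty)$, $V_t=(\LL-\Pi)V$, and $V(\cdot,0)\in\mathrm{span}\{\psi_j\}$.
\item[\rm(iii)] $I=\R$, $V_t=(\LL-\Pi+S(t))V$ for $t<0$, $V_t=\Delta V+f'(q)V$ for $t>0$, and $V(\cdot,0)$ is orthogonal to every $\psi_j$.
\end{itemize}
\end{Lemma}

\begin{proof}
In each case the equation has the form $V_t=\Delta V+a(y,t)V+O(e^{-\nu|y|})$, where $a\le-\mu$ outside a fixed ball. Outside that ball we compare $\pm V$ with multiples of $e^{-\nu'|y|}+e^{-\mu(t-s)}$, for a small $\nu'>0$, and let $s\to-\infty$. In case (ii) we compare with multiples of $e^{-\nu'|y|}$ alone. It follows that $V$ decays exponentially in $y$, uniformly in $t$. So $V(\cdot,t)$ is bounded in $L^2$.

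Write $V=V^++V^-$, where $V^+$ is the orthogonal projection onto $\mathrm{span}\{\psi_j\}$, and let $H=\|V^+\|_{L^2}^2-\|V^-\|_{L^2}^2$. Put $I'=I$ in cases (i) and (ii), and $I'=(-\infty,0]$ in case (iii). By the choice of $\mu$ and the bound on (\ref{pert}),
\[
H'\ge\mu\|V\|_{L^2}^2\ge\mu|H|\qquad\mbox{a.e.\ on }I'.
\]
A negative value of $H$ would make $H$ unbounded as $t\to-\infty$ in cases (i) and (iii). In case (ii) it would contradict $H(0)\ge0$. A positive value would make $H$ unbounded as $t\to\infty$ in cases (i) and (ii). In case (iii) it would contradict $H(0)\le0$. Hence $H\equiv0$ on $I'$, and so $V\equiv0$ on $I'$. In case (iii), forward uniqueness gives $V\equiv0$ for $t>0$ too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{linear}]
We first prove that every solution satisfies $\|v\|\le K\|h\|$. If this fails, there are $R_n\to\infty$, with corresponding sets $J$, time intervals and admissible controls, and solutions $v_n$ with $\|v_n\|=1$ and $\|h_n\|\to0$. Choose $(x_n,t_n)$ with $|v_n(x_n,t_n)|\ge\gamma(x_n)/2$. We suppress the dependence of $\gamma$, $t_0$, $\zeta_k$ and $W$ on $n$, and we pass to subsequences freely.

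We have $|P_k[v_n]|\le K\rho_k^{-2}$. Applying $\langle\cdot,\psi_j\rangle_k$ to the initial condition, and using that the tubes are disjoint, we also get $|c_{kj}|\le K\rho_k(t_0)^{-2}$. Moreover $\gamma(x_n+x)/\gamma(x_n)\to1$ locally uniformly in $x$. So on bounded neighborhoods of $(x_n,t_n)$, the functions $v_n/\gamma(x_n)$ solve heat equations with bounded right-hand sides and uniformly Lipschitz initial data. Their translates by $(x_n,t_n)$ therefore converge locally uniformly, up to the initial time, to a function $V$ with $|V|\le1$ and $V\not\equiv0$. There are two cases.

\emph{Case 1: for each $M$ and all large $n$, no $k\in J$ satisfies both $t_n\le k+M$ and $d(x_n,\zeta_k(t_n))\le M$.} The speeds of the rings tend to zero. By (\ref{qdecay}), the functions $W$ and $\nabla W_k$ therefore tend to zero on bounded neighborhoods of $(x_n,t_n)$. If $t_n-t_0$ stays bounded, then $t_n\le k$ for all $k\in J$. In that event all the rings are far from $x_n$, and the normalized initial data tend to zero locally. Thus $V_t=\Delta V+f'(0)V$, and $V$ is either defined for all negative times or has zero initial value. Since $f'(0)<0$, we get $V\equiv0$, a contradiction.

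\emph{Case 2: there are $k_n\in J$ such that $t_n-k_n$ is bounded above and $d(x_n,\zeta_{k_n}(t_n))$ is bounded.} By symmetry we may assume that $x_n-\zeta_{k_n}(t_n)$ is bounded. Make a unitary change of variables so that $\zeta_{k_n}(t_n)$ is a positive multiple of $(1,0)$, and center the translates at this point instead of $x_n$. The rotation by the angle $\tau/|\zeta_{k_n}(t_n)|$ converges, in these coordinates, to the translation by $\tau(i,0)$. Hence $V$ is constant in the direction $(i,0)$, and we regard it as a function on $\R^3$.

By Lemma~\ref{resid}, the other tubes recede to infinity, and on bounded time intervals $y_{k_n}$ converges to the projection onto this copy of $\R^3$. The functions $v_n/\gamma(x_n)$ are uniformly bounded on the tube of $k_n$ during such intervals. So by dominated convergence, the normalized brackets $\langle v_n,\nabla G\rangle_{k_n}$ and $\langle v_n,\psi_j\rangle_{k_n}$ converge to the integrals of $V\nabla G$ and $V\psi_j$ over $\R^3$.

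If $t_n-k_n\to-\infty$, then $W_{k_n}\to G$. After a shift in time, $V$ solves problem (i) or problem (ii) of Lemma~\ref{limit}, according as $t_n-t_0$ tends to infinity or stays bounded. If $t_n-k_n$ stays bounded, we move the origin of time to $k_n$. Then $W_{k_n}\to q$, and since $t_0\le k_n-R_n$ and $t_1\ge k_n+R_n$, the limit $V$ solves problem (iii). In all cases $V\equiv0$, again a contradiction. This proves the estimate, and with it uniqueness.

For existence, note that the heat semigroup is bounded for the weight $\gamma$ on bounded time intervals, and that the other terms of the equation are bounded operators. So for each $c=(c_{kj})$, the first two lines of (\ref{lin}) have a unique solution with $\|v\|<\infty$, and it is symmetric. The map
\[
c\mapsto\big(\langle v,\psi_j\rangle_k(k)\big)_{k,j}
\]
is an affine map of $\R^{m|J|}$ into itself. Its linear part is injective, by the estimate with $h=0$. The map is therefore onto, and some $c$ satisfies the third line of (\ref{lin}).
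\end{proof}

\end{document}
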